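# Graded Seam Scheduling: Full-Distance Distributed Quantum Error Correction at Any Entanglement Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

When one error-correcting code is spread over several quantum processing units (QPUs), the checks that cross QPU boundaries consume Bell pairs, and the data decohere while these pairs are generated. Gupta et al. proposed measuring such *seam* checks only once every $\tau$ rounds. In simulations of triangular color codes, they found a range of entanglement generation rates (EGRs) in which the logical error rate (LER) falls with the code distance $d$.

We prove that this improvement cannot continue to large $d$. Any schedule that only skips checks, however adaptively, needs $\Omega(d)$ Bell pairs per round for exponential error suppression. At a fixed EGR it has no threshold under any decoder.

We then remove the rate requirement. Graded Seam Scheduling (GSS) encodes a thin strip of qubits along the seam, with stronger protection and slower measurement closer to the seam. At every rate $R>0$, the LER per round under circuit-level noise of strength $p$ is $O(d^2)(p/p_0)^{(d+1)/2}$, where $p_0>0$ depends on neither $d$ nor $R$. This is the exponent of the monolithic code. For fixed $p$ and $\varepsilon>0$, and $R\le1$, GSS adds $O(d\log^{1+\varepsilon}(d/R))$ qubits to a patch of $\Theta(d^2)$ qubits, and each QPU needs only bounded-range gates in the plane. The error bounds hold for general stabilizer codes with sparse checks and any number of QPUs.

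## 1 Introduction

Quantum error correction (QEC) removes errors by measuring stabilizer checks faster than errors accumulate. On a single processor, every check can be measured in every round. In distributed QEC, the *bulk* checks inside a QPU are still cheap, but each *seam* check needs entanglement from a slow, probabilistic link.

A planar code of distance $d$, cut into a few comparable pieces, has $\Theta(d)$ seam checks. The link does not become faster when $d$ grows. Either the whole code waits for the link, or the seam syndrome is refreshed less often.

Gupta, Bhambay, Alavisamani, Walton and Vasantam [1] studied this choice for triangular color codes on four QPUs. Their Skip-Seam-$\tau$ (SS-$\tau$) policy measures the seam once every $\tau$ rounds. Their Adaptive Skip-$\tau$ (AST) policy takes $\tau=(d-1)/2$ for slow links and $\tau=2$ for fast ones. Both improve on the Measure-All (MA) baseline in simulations up to $d=21$. However, a larger distance helps only when the EGR is high enough.

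This leaves the question: *how much entanglement per round does a distributed code need in order to keep its full distance?* We answer it for two kinds of schedule.

- **Skip-only schedules** decide which checks to measure in each round and leave the data qubits otherwise unprotected. They include MA, SS-$\tau$, AST and all adaptive variants.
- **Graded Seam Scheduling (GSS)** also encodes the qubits near the seam in small local codes. The encoding level drops by one with each step away from the seam, and the measurement frequency rises accordingly.

### 1.1 Main contributions

Our main result, Theorem 1, is that GSS has a circuit-level threshold independent of the EGR and retains the full error exponent $\lceil d/2\rceil$. It needs only one heralding attempt per round in the entire network, with an arbitrarily small success probability $R$. The extra qubits scale with the size of the seam, not the size of the code. For the color code they are a vanishing fraction of the total, even when $R=\exp(-d^{\alpha})$ for a fixed $\alpha<1$.

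Theorem 2 shows that scheduling alone cannot achieve this. If no QPU holds a logical operator by itself, every skip-only schedule has an error floor $e^{-O(R)}$, up to a constant factor, that does not decrease with $d$. Gupta et al. ask for the best functional form of $\tau$. Theorem 2 implies that no choice of $\tau$ gives a threshold at a fixed EGR.

Both results are asymptotic. We report no simulations, and Theorem 2 does not conflict with the finite-size gains observed in [1].

### 1.2 Related works

Ramette et al. [2] showed that a seam tolerates much more noise than the bulk, given fresh Bell pairs in every round. Haug et al. [3] reduced the cost of a surface-code seam from $2d-1$ to $d$ pairs per round, and Hillmann and Haug [4] reached that cost at full distance. These interfaces all use $\Theta(d)$ pairs per round. Link latency is studied in [5–7], and adaptive scheduling heuristics in [8]. Berthusen and Gottesman [9] proved a threshold for hypergraph product codes when a sufficiently small random fraction of the checks is omitted.

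Protecting the qubits of an outer code with an inner code is an established technique. Li and Benjamin [10] use it for networks, Pattison, Krishna and Preskill [11] use it to survive long routing delays, and yoked surface codes [12] use it with infrequent outer checks. These schemes encode every outer qubit. Applied to our problem, the approach of [11] would multiply the entire qubit count by a growing factor. Golowich and Guruswami [13] use inner codes whose sizes depend on a level, with interacting qubits at most one level apart, to obtain constant-overhead state injection. GSS ties such a grading to the distance from the seam and combines it with a multi-rate measurement schedule. This combination gives additive overhead with no loss of exponent.

The proofs use several standard tools: cat-state measurement with repetition [14], level reduction [15, 16], level-by-level encoding [17], cluster counting [18, 19], and the linear algebra behind the cleaning lemma [20]. The lower bound pairs error histories that differ by a logical operator, as in [21]. The additional step here handles adaptive schedules constrained only by their average entanglement use.

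### 1.3 Organization

Section 2 gives the background. Section 3 defines the schedules, and Section 4 treats the partition and the qubit layout. Section 5 sets out the noise model and the decoder. Section 6 proves the two theorems, and Section 7 concludes.

## 2 Background and Goal

### 2.1 Color codes and sparse checks

We consider a stabilizer code of distance $d$ with at least one logical qubit. It has $r$ checks, of which $s\ge1$ are seam checks. Each check acts on at most $w$ qubits, and each qubit lies in between $1$ and $\Delta$ checks. Two checks are *adjacent* if they share a qubit. Phases of Pauli errors are ignored.

The triangular 6.6.6 color code [22] has $n=(3d^2+1)/4$ data qubits, $r=n-1$, and $w=\Delta=6$. Each side of the triangle supports both logical operators $\bar X$ and $\bar Z$.

### 2.2 Local and non-local check measurements

A circuit consists of *locations*: preparations of $|0\rangle$, single-qubit Clifford gates, CNOTs and $Z$ measurements. Idles and classically conditioned Pauli gates count as single-qubit gates. A *fault* is a Pauli operator on the qubits of a location, or a flipped measurement result. Classical processing and communication are free and noiseless.

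We use a version of Shor's measurement [14] in which faults do not spread.

**Lemma 1.** *For a Pauli operator $P$ of weight $u$, there is a circuit $\mathsf{Meas}(P)$ with $u+1$ ancillas and size depending only on $u$. It couples each data qubit to the ancillas by one controlled-Pauli gate. With any $k$ fixed faults, it acts as an ideal measurement of $P$, followed by a Pauli error of weight at most $k$ on the support of $P$ and possibly a flip of the result. The error and the flip depend only on the faults, and both are trivial if $k=0$.*

*Proof.* Prepare a $u$-qubit cat state with a Hadamard gate and CNOTs. A *pass* measures each $Z_iZ_{i+1}$ on the cat state, using the remaining ancilla as a CNOT target. Perform $u$ groups of $u$ passes. Take the first group whose passes all agree, if there is one, and apply an $X$ correction with that syndrome. Then apply controlled-$P_i$ from cat qubit $i$ to data qubit $i$. Measure the cat qubits in the $X$ basis and report the parity.

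For fixed faults, the outcomes of the passes are deterministic. The circuit is therefore the ideal one with fixed Pauli errors inserted. An $X$ error on cat qubit $i$ before the coupling becomes $P_i$ on the data, and a $Z$ error flips the result. A data error can be moved past the measurement at the cost of a possible flip.

The weight bound is automatic for $k\ge u$. If $k<u$, some group is fault-free, so a unanimous group exists. The chosen group contains a fault-free pass. The correction removes the $X$ error present during that pass, up to $X^{\otimes u}$, which fixes the cat state. Each later fault, and each fault on the data, contributes an error on at most one data qubit. ∎

A *round* measures all checks with these circuits, with adjacent checks in disjoint time intervals. Greedy coloring of the checks gives a round of constant depth $D\ge2$. The *monolithic circuit* repeats this round.

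For a seam check, the cat state is held in one QPU. Each gate to a remote data qubit is teleported through one Bell pair. A fault on the pair or in the teleportation is equivalent to a fault on that gate, so Lemma 1 still applies. Measuring every seam check once uses at most $ws$ pairs.

### 2.3 Concatenated encoding

For every $\nu\ge2$ there is a CSS code that encodes one qubit in $n_0=O(\nu)$ qubits, has distance at least $4\nu$, and has transversal Clifford gates. It is obtained by puncturing a doubly even self-dual code of linear distance [14, 23]. Put $b=2n_0+1$. Given $\varepsilon>0$, fix $\nu$ so large that

$$w\Delta b\le\nu^{1+\varepsilon}.\tag{1}$$

We call this code the *inner code*. Constants in the analysis of GSS depend only on $w$, $\Delta$ and $\varepsilon$.

The routine $\mathsf{EC}$ corrects one inner block. A pass measures its generators one at a time using Lemma 1. The routine performs $\nu$ groups of $\nu$ passes and applies a minimum-weight correction for the first unanimous group, if there is one. With $k<\nu$ faults, such a group exists and contains a fault-free pass. Hence:

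- **(E1)** For any Pauli error on the input, the output error is a logical Pauli operator times an error of weight at most $k$.
- **(E2)** If the input error has weight less than $\nu$, this logical operator is trivial. Indeed, the error during the fault-free pass then has weight less than $2\nu$.

Each location has an encoded version, its *rectangle*. For a gate or a measurement, the rectangle runs $\mathsf{EC}$ on each input block and then acts transversally. Measurement results are decoded classically. For a preparation, it encodes $|0\rangle$ unitarily and runs $\mathsf{EC}$ with the inner $\bar Z$ added to the generators.

We add two *conversion* locations, which act as the identity on the stored state. The rectangle of a *raise* is the unitary encoder. The rectangle of a *lowering* is $\mathsf{EC}$ followed by the inverse encoder. All other locations are *ordinary*.

Pad all rectangles to a common depth $\kappa\ge2$, and let $N_0$ bound their number of locations. A rectangle uses at most $b$ qubits per encoded qubit.

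In a *levelled circuit*, each location has a level $j\in\{0,\dots,L\}$, lasts $\kappa^j$ time steps, and starts at a multiple of $\kappa^j$. A wire passes between levels $j-1$ and $j$ only through a conversion, which has level $j$. To compile the circuit, take $j=L,L-1,\dots,1$ in turn. Replace each level-$j$ location by its rectangle, whose locations are ordinary and have level $j-1$. A wire whose highest level is $j$ then occupies at most $b^j$ physical qubits.

### 2.4 Goal: the monolithic exponent with an arbitrarily slow link

On a monolithic code, $\lceil d/2\rceil$ data errors can defeat any decoder. The best possible dependence on $p$ is therefore $p^{\lceil d/2\rceil}$. We want this exponent for the given code and partition, at any EGR and for any storage time. With four QPUs one could avoid the links by keeping a smaller color-code patch in one QPU, but this would halve the distance.

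## 3 Distributed QEC Setup and Scheduling Framework

Time is measured in rounds, and time spent waiting for a link counts. The EGR $R$ is the number of Bell pairs supplied per round to the whole network.

A memory experiment starts from an error-free encoded state and runs for $T\ge1$ noisy rounds. The noise is then switched off and the current period of the schedule is completed. Finally, any inner encoding is removed and all checks are measured ideally. The decoder sees every check outcome and applies a Pauli correction. We write $P_{\rm fail}(T)$ for the probability that the residual error is not a stabilizer.

### 3.1 Skip-only schedules

In a skip-only schedule, the data qubits have no inner encoding. In each round the scheduler measures any set of checks, each at most once. Its choice may be random and may depend on all outcomes from earlier rounds.

Every seam measurement uses at least one Bell pair. We say the schedule has *rate $R$* if every run contains at most $RT$ seam measurements. This allows pairs to be stored perfectly and spent in bursts. If the number of delivered pairs is random and independent of the data noise, one conditions on it.

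### 3.2 Graded Seam Scheduling

GSS makes at most one heralding attempt per round. Each attempt succeeds independently with probability $R\in(0,1]$. Set

$$W=\lceil R^{-1}\ln(1/p)\rceil,\qquad \tau_0=wsW .$$

A window of $W$ attempts fails to produce a pair with probability at most $p$.

Let $L\ge3$ be the least integer for which $M=\nu^{L-2}$ satisfies $2^{M-1}\ge\tau_0+6\kappa^L$. The seam period $\tau$ is the least multiple of $2\kappa^L$ that is at least $\tau_0+4\kappa^L$. Since $2^M$ is doubly exponential in $L$,

$$\tau\le2^{M-1},\qquad \nu^L=O(\log\tau_0).\tag{2}$$

Give each check $f$ the level

$$\ell(f)=\max\{0,\;L-\operatorname{dist}(f,\text{seam checks})\},\tag{3}$$

where distance is measured in the adjacency graph. The error analysis uses only the following property.

- **(G)** The checks of level $L$ are exactly the seam checks, and adjacent checks differ in level by at most one.

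A data qubit *rests* at the lowest level of any check containing it.

For $1\le j\le L$, divide time into consecutive *$j$-slots* of $2\kappa^j$ rounds. A $j$-slot has room for $2D\ge D+2$ layers of level-$j$ locations. An $L$-slot is *active* if it is the last one in its period. For $j<L$, a $j$-slot is active if it is the first $j$-slot of an inactive $(j+1)$-slot.

**Algorithm 1: Graded Seam Scheduling.** The following run concurrently in each period.

1. **Collect pairs.** Give each required Bell pair its own window of $W$ rounds within the first $\tau_0$ rounds. If a window times out, substitute a maximally mixed pair.
2. **Protect pairs.** As soon as a pair arrives, raise both halves through levels $1,\dots,L$. Before each raise, wait for the next allowed starting time, which takes fewer than $\kappa$ idle locations. Store the halves at level $L$.
3. **Measure encoded checks.** In an active $j$-slot, raise those qubits of level-$j$ checks that rest at level $j-1$. Run one round restricted to the level-$j$ checks, with all locations at level $j$. Lower the raised qubits at the end of the slot. For $j=L$, use the stored pairs.
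4. **Measure unencoded checks.** Measure every level-0 check in every round. Those adjacent to a level-1 check pause during active 1-slots.
5. **Idle.** At all other times, a data qubit idles at its resting level.

We call one measurement of one check a *session*.

**Lemma 2.** *Algorithm 1 has no conflicts, and the pairs are ready when needed. Consecutive sessions of a level-$j$ check start at least $\kappa^j$ rounds apart. For $j<L$ they start at most $4\kappa^{j+1}$ rounds apart, and this bound also holds for the initial and final gaps.*

*Proof.* By (G), the checks containing a given qubit have at most two consecutive levels. An active $j$-slot never lies inside an active $(j+1)$-slot, and step 4 handles level 0. So no qubit is requested twice at once.

Raising a pair takes at most $2\sum_{j\le L}\kappa^j\le4\kappa^L$ time steps, which is at most one $L$-slot. At least that much time separates the end of collection from the active $L$-slot.

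No two consecutive slots of the same level are active. For $1\le j<L$, successive active $j$-slots therefore start one or two $(j+1)$-slots apart. A level-0 check pauses for at most $2\kappa$ rounds at a time. Seam sessions are $\tau$ rounds apart. ∎

Checks at distance more than $L=O(\log\log\tau_0)$ from the seam are measured exactly as in the monolithic circuit. They never wait for the link.

## 4 Distributing a triangular color code across QPUs

### 4.1 Logical operators along the seam

Call a partition *delocalized* if no single QPU supports a nontrivial logical operator. A *fragment* is the restriction of a seam check to one QPU.

**Lemma 3.** *For a delocalized partition, there are fragments $P_1,\dots,P_N$, with $N\le ws$, whose product is a nontrivial logical operator. Each has weight at most $\lfloor w/2\rfloor$ and commutes with every bulk check. Each qubit lies in at most $\Delta$ of them.*

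*Proof.* Let $S$ be the stabilizer group, and let $F$ be generated by the restrictions $f|_A$ of all checks $f$ to all QPUs $A$. If $Q$ commutes with $F$, then each $Q|_A$ commutes with every check. By hypothesis $Q|_A\in S$, so $Q\in S$. Thus $F^\perp\subseteq S$ for the symplectic form, and so $S^\perp\subseteq F$.

Every logical operator is therefore a product of restrictions. Restrictions of bulk checks are stabilizers and can be dropped. The heaviest fragment of a seam check equals the product of its other fragments, up to that check. Those other fragments have weight at most $\lfloor w/2\rfloor$. After repeated factors are cancelled, each qubit lies in at most one fragment per seam check.

Finally, let $g$ be a bulk check. If $g$ lies outside $A$, it is disjoint from $f|_A$. If it lies inside $A$, it commutes with $f|_A$ because it commutes with $f$. ∎

In the color code, a QPU that misses one side of the triangle supports no nontrivial logical operator. Any operator in that QPU commutes with the copies of $\bar X$ and $\bar Z$ on that side.

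We call a family of color-code partitions *regular* if it cuts the triangle into a fixed number of simple polygons, scaled with $d$, and each QPU holds only $O(1)$ qubits of some side. Then $s=O(d)$. This covers the type of layout used in [1], a central patch surrounded by three symmetric regions, whether these lie at the corners or along the sides.

### 4.2 Qubit cost and planar layout

At most $s(w\Delta)^i$ checks lie at distance $i$ from the seam. Each uses $O(1)$ wires, including ancillas and Bell-pair halves. Charge each wire to a check of highest level that uses it. By (1) and (2), the number of qubits added to the monolithic circuit is

$$O\Big(s\sum_{i<L}(w\Delta)^ib^{L-i}\Big)=O\big(s(w\Delta b)^L\big)=O\big(s\log^{1+\varepsilon}\tau_0\big).\tag{4}$$

This count allows arbitrary connectivity inside a QPU. For the color code, planar connectivity suffices.

**Proposition 4.** *Consider a regular partition, with $d$ at least a sufficiently large constant times $\log^{1+\varepsilon}\tau_0$. GSS can be laid out in the plane with bounded qubit density, bounded gate range inside each QPU, and $O(d\log^{1+\varepsilon}\tau_0)$ extra qubits. The levels satisfy (G). The rectangles have size bounded independently of their level, and each fault in them is equivalent to at most one fault in the rectangles of Section 2.3.*

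*Proof.* A fixed simple polygon is bi-Lipschitz equivalent to a disc. So draw each QPU as a disc of radius $m=\Theta(d)$. Divide it into rings of constant width, numbered $0,1,\dots$ inward from the rim, and into $\Theta(m)$ sectors. Between radii $m/2$ and $2m$, the resulting cells have width and height $\Theta(1)$.

Choose the cells large enough that the wires used by one check lie in neighboring cells, and those used by seam checks lie in ring 0. Each cell holds at most $c_0=O(1)$ wires.

Replace (3) as follows. Seam checks keep level $L$. A bulk check whose outermost wire lies in ring $i$ has level $\max\{0,L-1-i\}$. Then (G) holds, and ring $i<L$ is used only by checks of levels $L-i$ and $L-i-1$.

Consider the compilation step that replaces the level-$j$ locations. Rings inside ring $L-j$ are unaffected. In the rings outside it, every location currently has level $j$, apart from single-qubit locations on newly arrived Bell-pair halves. Update the layout by two rules.

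- In ring $L-j$, keep the replacement wires in their old cell, and add one spare wire per cell.
- Replace each ring farther out, with at most $c$ wires per cell, by $cb$ rings. Each new cell holds one spare wire and at most one replacement wire.

We have $c\le c_0b+1$ the first time a ring is stretched, and $c\le2$ afterwards. So each gate in a rectangle joins wires a bounded number of cells apart, uniformly in $j$.

To execute such a gate, swap one operand along a shortest path of spare wires, apply the gate, and swap back. All gates are now again between neighboring cells. Each spare wire lies on a bounded number of paths, so greedy coloring completes a layer of gates in bounded time. Count these swaps and the added idles as part of the rectangle. This increases $N_0$ and $\kappa$ by constant factors.

Each swap involves only one live qubit, so a fault in it is equivalent to a fault on the routed gate. Errors on the contents of a spare wire have no effect.

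The original ring $L-j$ ends up as $O((2b)^j)$ rings. In total there are $O((2b)^L)=O(\log^{1+\varepsilon}\tau_0)$ new rings, each with $O(m)$ qubits. Placed outward, they fit within radius $2m$. ∎

## 5 Methodology

### 5.1 Noise model

For GSS, every physical location, including every idle step, is faulty independently with probability at most $p$. The Pauli operators at the faulty locations are arbitrary. A delivered Bell pair is faulty independently with probability at most $10p$, in line with the remote error rate used in [1].

For skip-only schedules we assume less noise, which strengthens the lower bound. At the start of each round, every data qubit independently suffers $X$, $Y$ or $Z$, each with probability $p/3$. Measurements may be perfect, or may have further Pauli faults and outcome flips independent of this noise.

### 5.2 Delay to noise calculation

*Flag* a level-0 location if it is faulty. Flag an ordinary location of higher level if its rectangle contains at least $\nu$ flagged locations. Flag a conversion if its rectangle contains at least one. Put $\eta=N_0^2p$, and assume $\eta\le1/2$.

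**Lemma 5.** *For fixed physical faults, a compiled circuit acts as the levelled circuit with Pauli faults at flagged locations only. Distinct locations of the levelled circuit are flagged independently. At level $j$, the probability of a flag is at most $\eta^{\nu^j}$ for an ordinary location and at most $\eta^{\nu^{j-1}}$ for a conversion.*

*Proof.* For the first claim it suffices to undo one compilation step. Go through the rectangles in time order. Write the state as the encoding of the state of the unreplaced circuit, times a Pauli error on each block. By Lemma 1, these errors depend only on the faults. We maintain the invariant that each block leaves an unflagged rectangle with an error of weight less than $\nu$.

Consider an input block of an unflagged rectangle. Suppose it comes from the initial state or from an unflagged rectangle. By (E2), its error after $\mathsf{EC}$ has weight at most the number of faults in that $\mathsf{EC}$. If it comes from a flagged rectangle, (E1) gives the same conclusion up to a logical Pauli operator. We count that operator as part of the fault at the flagged location.

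A transversal gate spreads each fault to at most one qubit per block. So the invariant is preserved, and measurements are decoded correctly. Preparations satisfy the invariant by (E1), applied with $\bar Z$ among the generators. An unflagged conversion has no faults and is exact.

A flagged rectangle performs its ideal operation up to a fixed Pauli error or outcome flip. An error on an output block is carried forward and handled as above. An error on an unencoded output, or a flip, is counted as the fault at that location. Every block ends in a measurement or a lowering, so the first claim follows.

Independence holds because rectangles are disjoint. Let $p_j$ be the largest flag probability of an ordinary level-$j$ location. Then $p_j\le(N_0p_{j-1})^\nu$. Since $\nu\ge2$, this gives $N_0^2p_j\le(N_0^2p_{j-1})^\nu$, and so $N_0^2p_j\le\eta^{\nu^j}$. A conversion is flagged with probability at most $N_0p_{j-1}\le\eta^{\nu^{j-1}}$. ∎

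We now assign every location to one session. A session $x$ *owns*:

- its measurement circuit;
- its Bell pairs, including their delivery, raising and storage;
- the idles and conversions on each of its data qubits, up to the next session on that qubit or the end of the experiment.

The first session on a qubit also owns the earlier locations on that qubit. Let $k_x$ be the number of flags owned by $x$. A faulty or timed-out pair counts as one flag, since a maximally mixed pair is a Bell pair with a random Pauli error.

An *effect* of $x$ is a pair $\phi_x=(a_x,Q_x)$. Here $a_x\in\{0,1\}$ is an outcome flip, and $Q_x$ is a Pauli error on the support of the check, applied just after the session. Effects add componentwise. The *cost* of an effect is $|\phi_x|=\max\{a_x,\operatorname{wt}Q_x\}$. Finally, set

$$\mu_x=\begin{cases}M,&x\text{ has level }L-1,\\1,&\text{otherwise.}\end{cases}$$

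**Lemma 6.** *The noisy experiment is equivalent to an ideal one with effects satisfying $|\phi_x|\le k_x$. The $k_x$ are independent, and there is a constant $B\ge1$ such that*

$$\Pr[k_x\ge c]\le(B\eta)^{\mu_xc}\qquad\text{for all integers }c\ge0 .\tag{5}$$

*Proof.* Apply Lemma 5, and then Lemma 1 to each session. A fault on an owned idle or conversion of a data qubit affects only that qubit. It can be moved to the end of its session without crossing another session on that qubit, at the cost of a possible flip. Hence $|\phi_x|\le k_x$. Different sessions own disjoint locations and disjoint heralding windows, which gives independence.

For independent flags whose probabilities sum to at most $\sigma$, the probability of at least $c$ flags is at most $\sigma^c$. We bound $\sigma$ in two cases.

*Level $j<L$.* The owned locations have level at least $j-1$. By Lemma 2, they lie on $O(1)$ wires within $O(\kappa^{j+1})$ rounds. So there are $O(1)$ of them. Each is flagged with probability at most $\eta$. For $j=L-1$, this improves to $\eta^{\nu^{L-2}}=\eta^M$.

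*Level $L$.* Condition on the heralding record. Delivering and raising the pairs contributes

$$O(p)+O\Big(\kappa\sum_{j\ge0}\eta^{\nu^j}\Big)=O(\eta).$$

There are $O(\tau)$ other owned locations, each flagged with probability at most $\eta^M$. By (2), $\tau\eta^M\le\eta(2\eta)^{M-1}\le\eta$. So $\sigma=O(\eta)$ for every record. At least $a$ of the session's windows time out with probability at most $(wp)^a$. Therefore

$$\Pr[k_x\ge c]\le\sum_{a=0}^c(wp)^a\sigma^{c-a}\le(wp+\sigma)^c .$$

Both cases give (5). ∎

The waiting time no longer appears in the error probability of any session.

### 5.3 Logical error rate estimation

For each check, list the initial value 0, its reported outcomes, and its final ideal outcome. A *detector* is the parity of two consecutive entries. Detectors are linear functions of the effects, and the detectors of a check sum to its final syndrome bit.

The decoder chooses effects $\hat\phi$ that reproduce the observed detectors and minimize $\sum_x\mu_x|\hat\phi_x|$. It applies the product of their Pauli parts.

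A session *touches* the two detectors containing its outcome. For each adjacent check, it also touches the detector whose time interval contains the session. Its effect can change no other detector. Two sessions are *neighbors* if they touch a common detector.

The resulting graph has unbounded degree, because a seam detector lasts $\tau$ rounds. The weights $\mu_x$ compensate for this. Write $\mu(K)=\sum_{x\in K}\mu_x$.

**Lemma 7.** *There is a constant $z\in(0,1/2]$ such that, for every $u$, each session lies in at most $e\,z^{-u}$ connected sets $K$ with $\mu(K)\le u$.*

*Proof.* A session touches $O(1)$ detectors. By Lemma 2 and (G), a detector of a non-seam check is touched by $O(1)$ sessions. A seam detector is touched by $O(1)$ seam sessions and $O(\tau)$ sessions of level $L-1$.

So, for a constant $B'\ge1$, each session has at most $B'$ neighbors of weight 1 and at most $B'\tau$ of weight $M$. Take $z=1/(2eB')$. By (2),

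$$\sum_{y\sim x}z^{\mu_y}\le B'z+B'\tau z^M\le2B'z=1/e .$$

Give a tree rooted at $x$ the value $\prod_{y\ne x}z^{\mu_y}$, where the product runs over its vertices. The total value of the trees of height at most $h$ rooted at any session is at most $e$. This is clear for $h=0$. The inductive step is

$$\prod_{y\sim x}(1+e\,z^{\mu_y})\le\exp\Big(e\sum_{y\sim x}z^{\mu_y}\Big)\le e .$$

Each connected set $K\ni x$ with $\mu(K)\le u$ has a spanning tree of value at least $z^u$. The count follows. ∎

## 6 Analytical Results

### 6.1 Logical error rate of graded scheduling

**Theorem 1.** *Fix $w$, $\Delta$ and $\varepsilon>0$. There is $p_0>0$ such that the following holds for every code as in Section 2.1, every partition, every $R\in(0,1]$ and every $0<p\le p_0/2$. For all $T\ge1$, GSS satisfies*

$$P_{\rm fail}(T)\le11\,rT\,(p/p_0)^{\lceil d/2\rceil}.$$

*It uses $O(s\log^{1+\varepsilon}\tau_0)$ more qubits than the monolithic circuit, where $\tau_0=ws\lceil R^{-1}\ln(1/p)\rceil$. The error bound also holds for the planar layout of Proposition 4, with a smaller constant $p_0$ that may depend on the shapes of the polygons.*

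*Proof.* The qubit count is (4). For the error bound, let $\phi$ be the true effects and put $\psi=\phi+\hat\phi$. Then $\psi$ has zero detectors.

Split the support of $\psi$ into connected components. Different components touch different detectors, so the restriction of $\psi$ to each component has zero detectors. The product of the Pauli parts on a component therefore commutes with every check.

If decoding fails, this product is a nontrivial logical operator for some component $K$. Its weight is at least $d$. Also, $|\phi_x|+|\hat\phi_x|\ge|\psi_x|\ge1$ on $K$. Hence

$$\sum_{x\in K}\mu_x\big(|\phi_x|+|\hat\phi_x|\big)\ge\max\{d,\mu(K)\}.$$

Replacing $\hat\phi$ by $\phi$ on $K$ leaves the detectors unchanged. By minimality of $\hat\phi$, the integer $h=\sum_{x\in K}\mu_x|\phi_x|$ is at least half the left-hand side. Thus

$$h\ge\lceil d/2\rceil,\qquad |K|\le\mu(K)\le2h .$$

We take a union bound over $h$, $K$ and the costs $c_x=|\phi_x|$.

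- The set $K$ contains a session that owns a noisy location. There are at most $r(T+1)$ such sessions. For each check, at most $T$ sessions start during the noisy rounds, and only the first later one can own an earlier location.
- By Lemma 7, each such session lies in at most $e\,z^{-2h}$ candidate sets $K$.
- There are at most $2^{h+|K|}\le8^h$ cost vectors with $\sum_{x\in K}\mu_xc_x=h$.
- A given cost vector requires $k_x\ge c_x$ for all $x\in K$. By Lemma 6, this has probability at most $(B\eta)^h$.

Put $p_0=z^2/(8BN_0^2)$. For $p\le p_0/2$ we have $\eta\le1/2$, and

$$P_{\rm fail}(T)\le e\,r(T+1)\sum_{h\ge\lceil d/2\rceil}(p/p_0)^h\le4e\,rT\,(p/p_0)^{\lceil d/2\rceil}.$$

Since $4e<11$, the bound follows. By Proposition 4, the planar layout changes only the constants in Lemmas 5–7. ∎

**Corollary 1.** *Take triangular color codes with a regular partition, and fix $p\le p_0/2$. If $R\ge d^{-a}$ for a constant $a$, planar GSS achieves*

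$$P_{\rm fail}(T)\le11\,nT\,(p/p_0)^{(d+1)/2}$$

*for large $d$, with relative qubit overhead $O(\log^{1+\varepsilon}d\,/\,d)$. The relative overhead still tends to zero for $R=\exp(-d^\alpha)$ whenever $\alpha(1+\varepsilon)<1$.*

*Proof.* Here $r<n=\Theta(d^2)$, $s=O(d)$ and $\log\tau_0=O(\log(d/R))$. Apply Theorem 1 and Proposition 4. ∎

### 6.2 Dependence on the entanglement rate for skip-only schedules

**Theorem 2.** *Let the partition be delocalized, let $R>0$, and let $0<p<3/4$. Put*

$$\lambda=\frac12\Big(\frac{p}{3\Delta}\Big)^{\lfloor w/2\rfloor},\qquad G=\Big\lceil\frac{\ln(2ws)}{4\lambda}\Big\rceil,\qquad \beta=\frac14e^{-w\Delta R/\lambda}.$$

*Every skip-only schedule of rate $R$, with any decoder, satisfies*

$$P_{\rm fail}(T)\ge\frac12\Big[1-(1-\beta)^{\lfloor T/(2G)\rfloor}\Big].$$

*The bounds $w$ and $\Delta$ need hold only for the seam checks.*

*Proof.* Take the fragments $P_1,\dots,P_N$ of Lemma 3, and let $\Lambda$ be their product. A seam check anticommutes with at most $w\Delta$ of them.

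*Step 1: extract independent fragment flips from the noise.* The depolarizing channel applies a uniformly random Pauli operator with probability $4p/3$. It is a composition of $\Delta$ such channels with parameter $\theta$, where $(1-\theta)^\Delta=1-4p/3$. Thus $\theta\ge4p/(3\Delta)$.

Give each fragment its own copy of this channel on each of its qubits. Let $\chi$ be the resulting distribution of Pauli errors on the support of $P_i$. Every value of $\chi$ is at least $2\lambda$, so

$$\chi'(Q)=\frac{(1-\lambda)\chi(Q)-\lambda\chi(QP_i)}{1-2\lambda}$$

is a probability distribution. Sampling from $\chi'$ and independently applying $P_i$ with probability $\lambda$ reproduces $\chi$.

The noise thus contains independent bits $\xi_{i,t}$ of mean $\lambda$, where $\xi_{i,t}=1$ applies $P_i$ at the start of round $t$. Condition on all other randomness, including that of the scheduler and the decoder.

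*Step 2: find rounds preceded by few seam measurements.* Let $v_t$ be the number of seam measurements in round $t$. Call $t$ *quiet* if

$$v_{t-1}+\dots+v_{t-g}\le2Rg\qquad\text{for all }1\le g<t .$$

At least $T/2$ rounds are quiet. To see this, take the last non-quiet round $t$ and a violating $g$. Delete rounds $t-g+1,\dots,t$, and repeat on the earlier rounds. The violating intervals $[t-g,t-1]$ are disjoint. So at most $RT/(2R)=T/2$ rounds are deleted, and these include all non-quiet rounds.

Set $t_0=0$, and let $t_k$ be the first quiet round with $t_k\ge t_{k-1}+G$. Every quiet round lies in $[1,G-1]$ or in some interval $[t_k,t_k+G-1]$. Hence $t_1,\dots,t_J$ exist for $J=\lfloor T/(2G)\rfloor$. Whether $t_k=t$ is determined by the record before round $t$.

*Step 3: identify unobserved flips.* Fix $k$. Let $g_i$ be the largest $g\le G$ such that no check anticommuting with $P_i$ was measured in rounds $t_k-g+1,\dots,t_k-1$. Define

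$$H_k=\{(i,t):t_k-g_i<t\le t_k\}.$$

By induction over the rounds, changing the bits indexed by $H_k$ changes no decision and no outcome before round $t_k$. So it changes neither $t_k$ nor $H_k$.

Condition on $t_k$, on $H_k$, and on all other bits up to round $t_k$. The bits in $H_k$ remain independent with mean $\lambda$. Let $y_i$ be the parity of those belonging to fragment $i$. The $y_i$ are independent, and $\mathbb E(-1)^{y_i}=(1-2\lambda)^{g_i}$.

Let $\rho$ be the distribution of $y$, and let $\bar y$ be the bitwise complement of $y$. By Cauchy–Schwarz,

$$\sum_y\min\{\rho(y),\rho(\bar y)\}\ge\frac12\Big(\sum_y\sqrt{\rho(y)\rho(\bar y)}\Big)^2\ge\frac12\prod_i\big(1-e^{-4\lambda g_i}\big).\tag{6}$$

The factors with $g_i=G$ have product at least $(1-1/(2ws))^N\ge1/2$.

Since $t_k$ is quiet, at most $2w\Delta Rg$ fragments have $g_i\le g$, for each $g<G$. So the $l$-th smallest of the remaining $g_i$ is at least $l/(2w\Delta R)$. The negative logarithm of the product of their factors is at most

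$$\int_0^\infty-\ln\big(1-e^{-2\lambda x/(w\Delta R)}\big)\,dx=\frac{\pi^2w\Delta R}{12\lambda}\le\frac{w\Delta R}{\lambda}.$$

The left-hand side of (6) is therefore at least $\beta$.

*Step 4: pair indistinguishable histories.* Using a fresh coin, *mark* the index $k$ with probability $\min\{1,\rho(\bar y)/\rho(y)\}$. Earlier marks depend only on earlier coins and on bits up to round $t_{k-1}\le t_k-G$. These bits lie outside $H_k$. So $k$ is marked with conditional probability at least $\beta$, and some index is marked with probability at least $1-(1-\beta)^J$.

Condition further on $k$ being the first marked index. Then $y$ and $\bar y$ are equally likely, and all later noise is independent of them. The experiment depends on the bits in $H_k$ only through $y$.

Replacing $y$ by $\bar y$ multiplies the data error by $\Lambda$, before the measurements of round $t_k$. Since $\Lambda$ commutes with every check, no outcome changes, including the final ideal ones. The decoder gives the same correction in both cases and fails in at least one. Its conditional failure probability is at least $1/2$. ∎

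**Corollary 2.** *Fix $0<p<3/4$, and take triangular color codes with a regular partition. For any skip-only schedule, any decoder and any $T\ge d$, the following hold as $d\to\infty$.*

1. *If $R=o(\log d)$, then $P_{\rm fail}(T)\ge\frac12-o(1)$. In particular, MA, SS-$\tau$ and AST have no threshold at a fixed EGR, however $\tau$ is chosen.*
2. *If $R=o(d)$, then $P_{\rm fail}(T)\ge e^{-o(d)}$.*

*Proof.* For each QPU, choose a side on which it holds $O(1)$ qubits, and regard each of these qubits as a separate QPU. The new partition is delocalized by Section 4.1. Only $O(1)$ checks become new seam checks, so $s$ and $R$ grow by $O(1)$.

In Theorem 2, $\lambda$ is now a constant and $G=O(\log d)$. So $\lfloor T/(2G)\rfloor=\Omega(d/\log d)$. We have $\beta=d^{-o(1)}$ in the first case and $\beta=e^{-o(d)}$ in the second. ∎

The order in part 2 is tight. With $O(d)$ pairs per round, MA runs without waiting and suppresses errors exponentially below threshold [18, 19].

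## 7 Conclusion and Future Directions

A distributed color code that only skips checks needs $\Theta(d)$ Bell pairs per round for exponential error suppression. Once a thin strip along the seam is encoded and measured at graded rates, any positive rate suffices. The threshold is independent of the link speed, the exponent is that of the monolithic code, and the relative qubit overhead tends to zero.

Several questions remain. First, we have not optimized $p_0$, and we do not claim that it approaches the monolithic threshold or that GSS helps at the distances simulated in [1]. Our measurement circuits are also deeper than the usual single-ancilla ones. A practical version would probably use one or two levels of small inner codes.

Second, our decoder solves a minimum-cost problem for which we give no efficient algorithm. An efficient decoder with the same exponent would be valuable.

Finally, the theorems concern storage. Transferring logical information between QPUs is still limited by the link, and it would be useful to determine which logical operations can run at the local clock rate under graded scheduling.
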